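\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Anisotropic plate and polyharmonic type operators]{Determining the anisotropic leading coefficients of plate and polyharmonic type operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse boundary value problem for the operator $\mathcal L_a=(-1)^m\nabla^m\cdot a\nabla^m$, $m\ge2$, in a planar domain, where $a$ is a smooth, fully anisotropic tensor field. We prove that the Dirichlet-to-Neumann map determines $a$, with logarithmic stability, if the characteristic roots of $a$ are close to simple roots that vary slowly on the scale of the width of the domain. In particular, all six moduli of a Kirchhoff--Love plate, and of a plane elastic body, are determined near every homogeneous medium with distinct Stroh eigenvalues. Previously this was known for the linearized problem. In place of complex geometric optics solutions we use solutions of a system on two copies of the plane, constructed from a Carleman estimate whose weight concentrates at the diagonal. The diffeomorphism invariance of the case $m=1$ is absent, and uniqueness holds although local boundary determination fails.
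\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded connected open set with smooth boundary, and let $m\ge1$ be an integer. We write
$$
\nabla^m u=(\p_1^mu,\ \p_1^{m-1}\p_2u,\ \dots,\ \p_2^mu).
$$
By a \emph{tensor} we mean a smooth function $a=(a_{ij})_{0\le i,j\le m}$ on $\overline\Omega$ whose values are real, symmetric, positive definite matrices. The dot product is bilinear. Consider the operator
$$
\mathcal L_au=(-1)^m\sum_{i,j=0}^m\p_1^{m-i}\p_2^i\big(a_{ij}\,\p_1^{m-j}\p_2^ju\big).
$$
For $a_{ij}=\binom mi\delta_{ij}$ it is the polyharmonic operator $(-\Delta)^m$. For $m=2$ it is the operator of a general anisotropic Kirchhoff--Love plate, and the six entries of $a$ are the bending moduli.

Let $\gamma u=(u,\p_\nu u,\dots,\p_\nu^{m-1}u)|_{\p\Omega}$ be the Dirichlet trace. Every element of $\mathcal H=\prod_{j<m}H^{m-j-1/2}(\p\Omega)$ is the trace of exactly one solution $u\in H^m(\Omega)$ of $\mathcal L_au=0$. The Dirichlet-to-Neumann map $\Lambda_a:\mathcal H\to\mathcal H^*$ is defined by
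$$
\langle\Lambda_a\gamma u,\gamma v\rangle=\int_\Omega a\nabla^mu\cdot\nabla^mv\,dx,\qquad \mathcal L_au=0,\quad v\in H^m(\Omega).
$$
For a plate it sends the deflection and slope of the edge to the shear force and bending moment there. Our problem is to find $a$ from $\Lambda_a$.

When $m=1$, this is the anisotropic version of Calder\'on's problem \cite{Cal}, and it has a large gauge. If $F$ is a diffeomorphism of $\overline\Omega$ fixing the boundary, then
$$
\Lambda_{F_*a}=\Lambda_a,\qquad F_*a=\Big(\frac{DF\,a\,DF^T}{\det DF}\Big)\circ F^{-1}.
$$
Uniqueness up to this gauge was proved by Sylvester \cite{Syl} near constant coefficients, and in general in \cite{N,ALP}. In higher dimensions, see \cite{DKSU} for admissible manifolds, \cite{UW,Lin} for metrics near the Euclidean one, and the recent preprint \cite{OAI} for arbitrary smooth metrics.

Krupchyk, Lassas and Uhlmann \cite{KLU} found that the gauge of the first order terms disappears when $-\Delta$ is replaced by $(-\Delta)^m$, $m\ge2$. Assylbekov and Yang \cite{AY} carried this over to admissible manifolds. Later work treats more general geometries and perturbations; see for instance \cite{Yan,BKS,SS}. In these papers the leading part is known and is a power of a Laplacian. Here we recover the leading part, and we show that for $m\ge2$ the diffeomorphism gauge disappears as well.
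\medskip

Our hypotheses concern the roots of the \emph{characteristic polynomial}
$$
\pi_a(x,\tau)=\frac1{a_{mm}(x)}\sum_{i,j=0}^ma_{ij}(x)\tau^{i+j}.
$$
It is real, monic of degree $2m$, and has no real roots. We measure polynomials by their coefficients.

\begin{Definition}{\rm
A positive definite matrix $a$ is \emph{non-degenerate} if the roots of $\pi_a$ are simple.
}\end{Definition}

\begin{Definition}\label{def adm}{\rm
Let $\pi_0(x,\tau)=\prod_{k=1}^{2m}(\tau-\tau_k(x))$, $x\in\R^2$, have real coefficients and non-real roots $\tau_k$ that are smooth with bounded derivatives. We call $\pi_0$ \emph{admissible} for $\Omega$ if there are $\kappa\ge1$ and $w>0$ such that $\overline\Omega\subset\{|x_2|<w\}$ and, on $\R^2$,
$$
|\tau_k|\le\kappa,\qquad |\tau_k-\tau_l|\ge\kappa^{-1}\ \ (k\ne l),\qquad w|\nabla\tau_k|+w^2|\nabla^2\tau_k|\le\varepsilon_\kappa .
$$
Here $\varepsilon_\kappa\in(0,1)$ depends only on $\kappa$ and is fixed in Lemma~\ref{weight}.
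}\end{Definition}

Let us give some examples.

1. If $a^0$ is constant and non-degenerate, then $\pi_{a^0}$ is admissible for every $\Omega$. Such matrices form an open dense set. Isotropic plates, which have double roots, are not among them.

2. Let $a$ be defined on $\R^2$, with bounded derivatives and with values in a compact set of non-degenerate matrices. Then $\pi_a$ is admissible for every sufficiently narrow $\Omega$, however long. The roots need not stay near any constant.

3. Only the roots are restricted. If $m=2$, then $a=c(x)a^0+b(x)J$, with $Je\cdot e=e_0e_2-e_1^2$, has the characteristic polynomial of $a^0$ for all functions $b$ and $c>0$.
\medskip

The main theorem of this paper is the following.

\begin{Theorem}\label{main th}
Let $m\ge2$ and $\sigma>0$. There is an integer $N$ with the following property. If $\pi_0$ is admissible for $\Omega$ and $M\ge1$, then there are $\delta_0,C>0$ such that, for all tensors $a_1,a_2$ with
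$$
a_j\ge M^{-1}I,\qquad\|a_j\|_{C^N(\overline\Omega)}\le M,\qquad\|\pi_{a_j}-\pi_0\|_{L^\infty(\Omega)}\le\delta_0,\qquad j=1,2,
$$
the equality $\Lambda_{a_1}=\Lambda_{a_2}$ implies $a_1=a_2$. Moreover, if $\eta=\|\Lambda_{a_1}-\Lambda_{a_2}\|\le1/e$, then
$$
\|a_1-a_2\|_{C^1(\overline\Omega)}\le C|\log\eta|^{-\sigma}.
$$
\end{Theorem}

The tensors are not assumed to be close to each other, or to agree on $\p\Omega$. If both have the same admissible characteristic polynomial, uniqueness holds with no further smallness. For slowly varying tensors the background $\pi_0$ need not be known.

\begin{Theorem}\label{main th2}
Let $m\ge2$, and let $\mathcal K$ be a compact set of non-degenerate matrices. There are $N$ and $\varepsilon>0$ such that the following holds. If $a_1,a_2$ are tensors with values in $\mathcal K$, if $\|\nabla a_j\|_{C^N(\overline\Omega)}\le\varepsilon$, and if $\Lambda_{a_1}=\Lambda_{a_2}$, then $a_1=a_2$.
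\end{Theorem}

The proof also applies to the static system of plane elasticity, $\operatorname{div}(\mathbf C\,\epsilon(\mathbf u))=0$. Here $\epsilon(\mathbf u)$ is the symmetric gradient, and the stiffness $\mathbf C(x)$ is a symmetric positive definite operator on symmetric $2\times2$ matrices. Let $\Lambda_{\mathbf C}:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ be the displacement-to-traction map. We associate with $\mathbf C$ the tensor $a$, with $m=2$, given by
\begin{equation}\label{airy}
ae\cdot e=\mathbf C^{-1}\mathbf s(e):\mathbf s(e),\qquad \mathbf s(e)=\begin{pmatrix}e_2&-e_1\\-e_1&e_0\end{pmatrix}.
\end{equation}
The roots of $\pi_a$ are the Stroh eigenvalues of $\mathbf C$; see \cite{Ting}.

\begin{Theorem}\label{main th3}
Let $\mathbf C_1,\mathbf C_2$ be smooth stiffness tensors on $\overline\Omega$, with associated tensors $a_1,a_2$. Theorems~\ref{main th} and~\ref{main th2} remain true when $\Lambda_{a_j}$ is replaced by $\Lambda_{\mathbf C_j}$. In particular, $\mathbf C\mapsto\Lambda_{\mathbf C}$ is injective on a $C^N$ neighborhood of every constant stiffness with distinct Stroh eigenvalues.
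\end{Theorem}

The closest earlier work is that of Ikehata \cite{I2,I3}. He studied the linearized problem at a homogeneous anisotropic plate and showed that it is injective exactly in the non-degenerate case. He also related the boundary maps of plates and of plane elasticity \cite{I4}. To our knowledge, the nonlinear problem for smooth, fully anisotropic moduli has remained open, even near a constant. For isotropic media, uniqueness near constants is in \cite{I1,NU}, and global uniqueness for the plane Lam\'e system is in \cite{IY}. Piecewise constant anisotropic media are treated in \cite{CHN}, and boundary determination for the time-dependent anisotropic system in \cite{ISSW}. Products of solutions for general constant coefficient operators were studied by Isakov \cite{Isa}.

Two usual tools are missing here. First, each pair of conjugate roots defines its own conformal structure, and in general these structures have no common limiting Carleman weight. So the standard construction of complex geometric optics solutions does not apply. Second, boundary determination fails. We show in Proposition~\ref{half plane} that near every constant tensor there are layered tensors on the half-plane with the same Dirichlet-to-Neumann map and different boundary values.

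We therefore test the integral identity with functions $K(x,y)$ that solve the first equation in $x$ and the second in $y$. We prescribe $K$ on the diagonal, extend it to finite order, and correct it by an $L^2$ estimate with a Gaussian weight of width $r$. The estimate holds as long as $r$ exceeds the distance between the two sets of roots, and this makes the error superlinear in $a_1-a_2$. The construction follows the proof of approximation on totally real submanifolds by H\"ormander and Wermer \cite{HW}, in the weighted form given by Berndtsson \cite{Ber}. As far as we understand, kernels solving one equation in each variable also play a role in \cite{OAI}; no result of that paper is used. The final interpolation is of the kind described in \cite{SU}.

Our theorems are not global. We do not know whether arbitrary non-degenerate tensors are determined by $\Lambda_a$, and we do not treat higher dimensions.

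The paper is organized as follows. Section~\ref{sec red} reduces the equation to a first order system and derives the integral identity. The Carleman estimate is proved in Section~\ref{sec carl}, and the special solutions are constructed in Section~\ref{sec sol}. Theorem~\ref{main th} is proved in Section~\ref{sec proof}, and Theorems~\ref{main th2} and~\ref{main th3} in Section~\ref{sec other}. Section~\ref{sec bdry} contains the example on the half-plane.

\section{Reduction to first order systems}\label{sec red}
Through Section~\ref{sec proof}, $a_1,a_2$ are as in Theorem~\ref{main th}, and
$$
Q=a_1-a_2,\qquad\eta=\|\Lambda_{a_1}-\Lambda_{a_2}\|.
$$
Constants $C,c>0$ may depend on $\Omega,m,\pi_0,M,\sigma$. They do not depend on $a_1,a_2$, on $\delta_0$ (until it is fixed at the end), or on the parameter $r$ below. Each estimate uses a number of derivatives of the coefficients that depends only on $\sigma$, and $N$ is taken larger than these numbers.

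After a dilation we have $w=1$. Since $\cosh1<2$, we can fix $\lambda\in(0,1]$ so that
$$
\rho(x)=\cosh x_2-1+\lambda(\cosh x_1-1)
$$
is less than $1$ on $\overline\Omega$. The sets $D_t=\{\rho<t\}$ are bounded and convex, and $\overline\Omega\subset D_1$.

We first extend the coefficients. Let $\operatorname{Ext}$ be a linear extension operator from $\overline\Omega$ to compactly supported functions on $\R^2$, bounded on every $C^i$. Put
$$
\pi_j=\pi_0+\operatorname{Ext}(\pi_{a_j}-\pi_0).
$$
By interpolation, $\|\pi_j-\pi_0\|_{C^2(\R^2)}\le C\delta_0^{1/2}$. For small $\delta_0$, label the roots $\tau^j_k$ of $\pi_j$ by their proximity to the $\tau_k$. They are non-real and satisfy
\begin{equation}\label{roots}
|\tau_k^j|\le2\kappa,\qquad|\tau_k^j-\tau_l^j|\ge(2\kappa)^{-1}\ \ (k\ne l),\qquad|\nabla\tau_k^j|+|\nabla^2\tau_k^j|\le2\varepsilon_\kappa.
\end{equation}
They come in conjugate pairs, so $|\Im\tau_k^j|\ge(4\kappa)^{-1}$. Also
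\begin{equation}\label{delta}
\delta:=\max_k\|\tau_k^1-\tau_k^2\|_{C^1(\R^2)}\le C\min\big(\|Q\|_{C^1(\overline\Omega)},\,\delta_0^{1/2}\big),
\end{equation}
and we may assume $\delta\le\varepsilon_\kappa$.

Let $\iota$ be a linear right inverse of the map $a\mapsto\sum a_{ij}\tau^{i+j}$ on symmetric matrices. Then $a_j=c_j\,\iota(\pi_{a_j})+J_j$, where $c_j=(a_j)_{mm}$ and $J_j$ takes values in the kernel of that map. Extending $\log c_j$ and $J_j$ by $\operatorname{Ext}$, we extend $a_j$ to $\R^2$ with characteristic polynomial $\pi_j$ and with $(a_j)_{mm}\ge c$. Positivity of the whole matrix is not needed outside $\Omega$.

The next lemma is a version of the Stroh formalism \cite{Ting}. We write $\e(\tau)=(1,\tau,\dots,\tau^m)$.

\begin{Lemma}\label{stroh}
There are $2m\times2m$ matrix functions $B_j$ on $\R^2$, with norm at most $C$ in $C^{N-1}$, such that the operators
$$
(L_jg)_k=(\p_2-\tau_k^j\p_1)g_k+(B_jg)_k,\qquad 1\le k\le2m,
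$$
have the following property. If $L_jg=0$ in $D_1$, then there is a solution of $\mathcal L_{a_j}u=0$ in $D_1$ with
$$
\nabla^mu=\sum_kg_k\,\e(\tau_k^j).
$$
\end{Lemma}

\begin{proof}
We drop the index $j$. Let $G=(G',G'')\in\C^m\times\C^m$, with components indexed by $0,\dots,m-1$. Define $e=e(G)\in\C^{m+1}$ by $e_i=G'_i$ for $i<m$ and $(ae)_m=G''_{m-1}$. This is possible because $a_{mm}\neq0$. With $G''_{-1}=0$, define a matrix $A$ by
$$
(AG)'_i=e_{i+1},\qquad(AG)''_i=G''_{i-1}-(ae)_i,\qquad0\le i<m.
$$
Suppose $\p_2G=\p_1(AG)$ in $D_1$. Then there is $(U,V)$ with $\p_1(U,V)=G$ and $\p_2(U,V)=AG$. The relations $\p_1U_i=e_i$ and $\p_2U_i=e_{i+1}$ show that $U=\nabla^{m-1}u$ and $e=\nabla^mu$ for some $u$. The remaining relations read
\begin{equation}\label{potential}
(ae)_i=\p_1V_{i-1}-\p_2V_i,\qquad0\le i\le m,\qquad V_{-1}=V_m=0.
\end{equation}
Apply $\p_1^{m-i}\p_2^i$ and add. The sum telescopes, so $\mathcal L_au=0$.

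Let $\tau$ be a root, and put
$$
G'_i=\tau^i,\qquad G''_i=\sum_{p>i}\tau^{p-i-1}(a\e(\tau))_p.
$$
Then $e(G)=\e(\tau)$ and $AG=\tau G$. The equation for $(AG)''_0$ is the condition $a\e(\tau)\cdot\e(\tau)=0$, and the others are immediate. Let $P$ be the matrix whose columns are these $2m$ eigenvectors. It is invertible because the roots are distinct, and its inverse is bounded by compactness. The substitution $G=Pg$ turns $\p_2G=\p_1(AG)$ into $Lg=0$, with $B=P^{-1}(\p_2P-\p_1(AP))$.
\end{proof}

Let $K=(K_{kl}(x,y))$ be a $2m\times2m$ matrix function on an open subset of $\R^2\times\R^2$. We let $L_1$ act in the variable $x$ and the index $k$, and $L_2$ in the variable $y$ and the index $l$. These operators commute. We call $K$ a \emph{bisolution} if $L_1K=L_2K=0$. The system $TK=(L_1K,L_2K)$ has injective principal symbol, so bisolutions are smooth. Set
$$
\mathcal EK(x)=\sum_{k,l}K_{kl}(x,x)\,\e(\tau_k^1(x))\otimes\e(\tau_l^2(x)).
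$$

\begin{Proposition}\label{identity}
Every bisolution $K$ in $D_2\times D_2$ satisfies
$$
\Big|\int_\Omega Q:\mathcal EK\,dx\Big|\le C\eta\,\|K\|_{L^2(D_2\times D_2)}.
$$
\end{Proposition}

\begin{proof}
For solutions $u_j$ of $\mathcal L_{a_j}u_j=0$, the symmetry of $a_j$ gives
\begin{equation}\label{aless}
\int_\Omega Q\nabla^mu_1\cdot\nabla^mu_2\,dx=\langle(\Lambda_{a_1}-\Lambda_{a_2})\gamma u_1,\gamma u_2\rangle.
\end{equation}
Let $g^j\in L^2(D_1)$ solve $L_jg^j=0$, and let $u_j$ be given by Lemma~\ref{stroh}. After subtracting a polynomial of degree less than $m$, we have $\|u_j\|_{H^m(\Omega)}\le C\|g^j\|_{L^2(D_1)}$. Hence
\begin{equation}\label{products}
\Big|\int_\Omega Q:\mathcal E(g^1\otimes g^2)\,dx\Big|\le C\eta\,\|g^1\|_{L^2(D_1)}\|g^2\|_{L^2(D_1)}.
\end{equation}

Now multiply $K$ by a cutoff supported in $D_2\times D_2$ and equal to one on $D_1\times D_1$, and expand in a Fourier series on a large torus. By the interior $H^3$ estimate, on $D_1\times D_1$,
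$$
K=\sum_\alpha f_\alpha^1\otimes f_\alpha^2,\qquad\sum_\alpha\|f_\alpha^1\|_{L^2(D_1)}\|f_\alpha^2\|_{L^2(D_1)}\le C\|K\|_{L^2(D_2\times D_2)}.
$$
Let $\Pi_j$ be the orthogonal projection of $L^2(D_1)$ onto the null space of $L_j$. Applying $\Pi_1$ in $x$, or $\Pi_2$ in $y$, does not change $K$. Thus $K=\sum\Pi_1f_\alpha^1\otimes\Pi_2f_\alpha^2$. By interior regularity this series converges uniformly on $\overline\Omega\times\overline\Omega$, and we apply \eqref{products} to each term.
\end{proof}

\section{Carleman estimates on the product space}\label{sec carl}
Fix indices $k,l$, and put $\alpha=\tau_k^1(x)$, $\beta=\tau_l^2(y)$ and
$$
Z=\p_{x_2}-\alpha\p_{x_1},\qquad W=\p_{y_2}-\beta\p_{y_1}.
$$
These are the Cauchy--Riemann operators of a complex structure on $\R^4$. The diagonal is totally real when $k\ne l$, and it is a complex curve when $k=l$ and $\delta=0$. We need one weight that suits all pairs $(k,l)$.

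We have $[Z,\overline Z]=c_Z(Z-\overline Z)$, where $c_Z=(\overline Z\alpha-Z\overline\alpha)/(\overline\alpha-\alpha)$ is real. Hence $\Delta_Z=Z\overline Z+c_Z\overline Z$ is a real operator, of the form
$$
\Delta_Z\Phi=\Phi''(Z,\overline Z)+b_Z\cdot\nabla_x\Phi.
$$
The real vector $b_Z$ is linear in $\nabla\alpha$, with coefficients that are smooth functions of $\alpha$. Define $\Delta_W$ and $b_W$ in the same way. By \eqref{roots} and \eqref{delta},
\begin{equation}\label{drift}
|b_Z|+|\nabla b_Z|+|b_W|+|\nabla b_W|\le C_\kappa\varepsilon_\kappa,\qquad |b_Z(x)-b_W(x)|\le C_\kappa\delta\quad\text{if }k=l.
\end{equation}
Here $C_\kappa$, and $c_\kappa$ below, depend only on $\kappa$.

For $f,g\in\C$ put
$$
v=f(-\overline\alpha,1),\qquad v'=g(-\overline\beta,1),\qquad\mathbf v=(v,v'),\qquad\mu^2=|f|^2+|g|^2.
$$
The Levi form of a real function $\Phi$ on $\R^4$ is
\begin{align*}
H_\Phi(f,g)&=\Delta_Z\Phi\,|f|^2+\Delta_W\Phi\,|g|^2+2\Re\big(W\overline Z\Phi\,f\overline g\big)\\
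&=\Phi''(\mathbf v,\overline{\mathbf v})+|f|^2b_Z\cdot\nabla_x\Phi+|g|^2b_W\cdot\nabla_y\Phi.
\end{align*}
We write $\|\cdot\|_\Phi$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(e^{-\Phi})$, and a star for the adjoint in this space. The following is H\"ormander's basic inequality \cite[Chapter~IV]{H} in our setting.

\begin{Lemma}\label{basic}
There is $C$ such that, for every smooth real $\Phi$ and all $f,g\in C_0^\infty$,
\begin{gather}
\|Z^*f\|_\Phi^2\ge\int(\Delta_Z\Phi-C)|f|^2e^{-\Phi},\label{one var}\\
\|Z^*f+W^*g\|_\Phi^2+\|Wf-Zg\|_\Phi^2\ge\int\big(H_\Phi(f,g)-C\mu^2\big)e^{-\Phi}.\label{two var}
\end{gather}
Inequality \eqref{one var} holds both on $\R^2$ and on $\R^4$.
\end{Lemma}

\begin{proof}
Since $Z^*=-\overline Z+\overline Z\Phi+\p_{x_1}\overline\alpha$, we find
$$
[Z,Z^*]=\Delta_Z\Phi-c_ZZ-c_ZZ^*+b,
$$
where $b$ is a bounded function independent of $\Phi$. The terms $(c_ZZf,f)$ and $(c_ZZ^*f,f)=(f,Z(c_Zf))$ are bounded by $C\|f\|_\Phi(\|Zf\|_\Phi+\|f\|_\Phi)$. Now \eqref{one var} follows from $\|Z^*f\|_\Phi^2=\|Zf\|_\Phi^2+([Z,Z^*]f,f)$. The same holds for $W$. Finally,
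$$
(Z^*f,W^*g)-(Wf,Zg)=([W,Z^*]f,g)=((W\overline Z\Phi)f,g).
$$
Expanding the left side of \eqref{two var} and discarding $\|Wf\|_\Phi^2+\|Zg\|_\Phi^2$ gives the result.
\end{proof}

Put $\Theta(x,y)=\rho(x)+\rho(y)$.

\begin{Lemma}\label{weight}
If $\varepsilon_\kappa$ is small enough, depending only on $\kappa$, then $\Delta_Z\rho\ge\frac12$ and $H_\Theta\ge\frac12\mu^2$. Moreover, there is a smooth function $\Psi\ge0$ on $\R^4$, independent of $a_1,a_2$, such that
\begin{equation}\label{size}
\begin{gathered}
\Psi\le|x-y|^2\ \text{ if }\Theta\le3,\qquad\Psi\ge\tfrac16|x-y|^2\ \text{ if }\Theta\le4,\\
\Psi\ge c>0\ \text{ if }\Theta\ge4,
\end{gathered}
\end{equation}
and such that, for all $k,l$,
\begin{equation}\label{levi}
H_\Psi(f,g)\ge-C\delta^2\mu^2\quad\text{on }\R^4.
\end{equation}
\end{Lemma}

\begin{proof}
We have
$$
\Delta_Z\rho=\cosh x_2+\lambda|\alpha|^2\cosh x_1+b_Z\cdot(\lambda\sinh x_1,\sinh x_2).
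$$
This is at least $\frac12$ once $|b_Z|\le\frac12\min(1,|\alpha|^2)$, which follows from \eqref{drift} for small $\varepsilon_\kappa$. The same bound holds for $W$, so $H_\Theta\ge\frac12\mu^2$.

On the set $\{\Theta\le5\}$ put $z=x-y$, $\varrho=6-\Theta$ and $\Psi_0=|z|^2/\varrho$. There $1\le\varrho\le6$, and $|\nabla\Theta|$ is bounded by an absolute constant. Direct differentiation gives
\begin{equation}\label{formula}
\begin{aligned}
H_{\Psi_0}={}&\frac2\varrho\Big|v-v'+\frac{\mathbf v\cdot\nabla\Theta}{\varrho}\,z\Big|^2+\frac{|z|^2}{\varrho^2}H_\Theta\\
&+\frac2\varrho\,z\cdot\big(|f|^2b_Z(x)-|g|^2b_W(y)\big).
\end{aligned}
\end{equation}
Since $|\mathbf v\cdot\nabla\Theta|\le C_\kappa\mu$, the first line of \eqref{formula} is at least
\begin{equation}\label{good}
c_\kappa\big(|v-v'|^2+|z|^2\mu^2\big).
\end{equation}
Since $|f-g|\le|v-v'|$, the second line is bounded in absolute value by
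$$
C_\kappa\varepsilon_\kappa|z|\,\mu\,|v-v'|+2|z|\,\mu^2\,|b_Z(x)-b_W(y)|.
$$
To estimate the last term we distinguish three cases.

If $k=l$, then $|b_Z(x)-b_W(y)|\le C_\kappa(\varepsilon_\kappa|z|+\delta)$ by \eqref{drift}. If $|z|\ge1$, the same bound holds because $b_Z$ and $b_W$ are $O(\varepsilon_\kappa)$. If $k\ne l$ and $|z|\le1$, then $|\alpha(x)-\beta(y)|\ge(4\kappa)^{-1}$ for small $\varepsilon_\kappa$. Hence $\mu\le C_\kappa|v-v'|$, and the last term is at most $C_\kappa\varepsilon_\kappa|z|\mu|v-v'|$.

We fix $\varepsilon_\kappa$ so small that all terms containing it are absorbed by half of \eqref{good}. Then
$$
H_{\Psi_0}\ge\big(\tfrac12c_\kappa|z|^2-C_\kappa\delta|z|\big)\mu^2\ge-C\delta^2\mu^2\quad\text{on }\{\Theta\le5\}.
$$

Choose smooth functions $\chi,h$ on $\R$ as follows. We require $0\le\chi\le1$, with $\chi=1$ on $(-\infty,4]$ and $\chi=0$ on $[5,\infty)$. We require $h$ to be convex, with $h=0$ on $(-\infty,3]$ and $h'>0$ on $(3,\infty)$. Set
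$$
\Psi=\chi(\Theta)\Psi_0+M_1h(\Theta).
$$
We have $H_{h(\Theta)}\ge\frac12h'(\Theta)\mu^2$. For large $M_1$, the second term therefore dominates the Levi form of the first on the compact set $\{4\le\Theta\le5\}$. This proves \eqref{levi}, and \eqref{size} is clear.
\end{proof}

\begin{Proposition}\label{solvability}
There is a constant $M_0$ with the following property. Let $0<r\le1$ and $\delta\le r$, and put $\Phi=r^{-2}\Psi+M_0\Theta$. For every $K^0\in C_0^\infty(\R^4)$ there is a bisolution $K$ on $\R^4$ with
$$
\|K-K^0\|_\Phi\le\|TK^0\|_\Phi.
$$
\end{Proposition}

\begin{proof}
By Lemma~\ref{weight}, $H_\Phi\ge(\frac12M_0-C)\mu^2$ for all $k,l$. For matrix functions $f,g$ put $S(f,g)=L_2f-L_1g$. Then $ST=0$. Apply \eqref{two var} to each pair $(f_{kl},g_{kl})$ and add. The terms with $B_1,B_2$ are bounded, so for large $M_0$ we obtain the Carleman estimate
\begin{equation}\label{carleman}
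\|(f,g)\|_\Phi^2\le\|T^*(f,g)\|_\Phi^2+\|S(f,g)\|_\Phi^2,\qquad f,g\in C_0^\infty(\R^4).
\end{equation}

Regard $T$ and $S$ as maximal closed operators in $L^2(e^{-\Phi})$. Their first order coefficients are bounded. Cutting off on large balls and using Friedrichs' lemma therefore extends \eqref{carleman} to $\operatorname{Dom}T^*\cap\operatorname{Dom}S$, as in \cite[Lemma~4.1.3]{H}.

Let $F=TK^0$, so that $F\in\ker S$. Decompose $Y\in\operatorname{Dom}T^*$ as $Y_1+Y_2$, with $Y_1\in\ker S$ and $Y_2\perp\ker S$. The range of $T$ lies in $\ker S$, so $T^*Y_2=0$. By \eqref{carleman},
$$
|(F,Y)|=|(F,Y_1)|\le\|F\|_\Phi\|T^*Y\|_\Phi.
$$
The Hahn--Banach theorem gives $R$ with $TR=F$ and $\|R\|_\Phi\le\|F\|_\Phi$. Take $K=K^0-R$.
\end{proof}

\section{Solutions with prescribed values on the diagonal}\label{sec sol}
The hypothesis $m\ge2$ enters only through the following lemma.

\begin{Lemma}\label{span}
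Let $m\ge2$, and let $\tau_1,\dots,\tau_{2m}$ be distinct complex numbers. The matrices $\e(\tau_k)\otimes\e(\tau_l)$ with $k\ne l$ span $\C^{m+1}\otimes\C^{m+1}$.
\end{Lemma}

\begin{proof}
A linear functional that annihilates them corresponds to a polynomial $p(\xi,\zeta)$, of degree at most $m$ in each variable, with $p(\tau_k,\tau_l)=0$ for $k\ne l$. For fixed $k$, the polynomial $p(\tau_k,\cdot)$ has $2m-1>m$ zeros and so vanishes. This holds for $2m$ values of $k$, hence $p=0$.
\end{proof}

Let $L_2'$ be obtained from $L_2$ by replacing $\tau_l^2$ with $\tau_l^1$, leaving $B_2$ unchanged. In the rest of this section, $\varphi\in C_0^\infty(\Omega)$ takes values in $\C^{m+1}\otimes\C^{m+1}$.

\begin{Lemma}\label{formal}
For each integer $n\ge1$ there is an integer $s$ with the following property. For every $\varphi$ there is a smooth $K^\sharp$ on $\overline D_5\times\overline D_5$ such that $\|K^\sharp\|_{C^1}\le C\|\varphi\|_{H^s}$ and
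\begin{gather}
\sum_{k,l}K^\sharp_{kl}(x,x)\,\e(\tau_k^1(x))\otimes\e(\tau_l^1(x))=\varphi(x),\label{prescribed}\\
|L_1K^\sharp|+|L_2'K^\sharp|\le C|x-y|^n\|\varphi\|_{H^s}.\label{flat}
\end{gather}
\end{Lemma}

\begin{proof}
In this proof we write $\tau_k$ for $\tau_k^1$, and $Z_k=\p_2-\tau_k\p_1$.

We shall use that any system
\begin{equation}\label{aux}
Z_kh_k+(Bh)_k=F_k,\qquad1\le k\le2m,
\end{equation}
with $B$ smooth and bounded, can be solved in $D_6$. To see this, multiply $F$ by a cutoff supported in $D_7$ and equal to one on $D_6$. Inequality \eqref{one var} on $\R^2$, with a large multiple of $\rho$ as the weight, bounds the adjoint of the system from below. Duality gives a solution on $\R^2$, and interior regularity gives $\|h\|_{H^p(D_7)}\le C\|F\|_{H^p(D_7)}$.

Use the coordinates $(x,t)$, where $y=x+(t_1,t_2)$. The sum of the two operators contains no derivative in $t_2$:
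$$
(L_1K+L_2'K)_{kl}=Z_kK_{kl}+(\tau_k(x)-\tau_l(y))\p_{t_1}K_{kl}+(B_1(x)K+KB_2(y)^T)_{kl}.
$$
On $t_2=0$ we look for $K=\sum_{i=0}^nK_i(x)t_1^i$ such that this expression is $O(t_1^n)$. The coefficient of $t_1^i$, for $0\le i<n$, gives
\begin{equation}\label{recursion}
(i+1)(\tau_k-\tau_l)(K_{i+1})_{kl}+Z_k(K_i)_{kl}+\sum_{p\le i}(\Gamma_{ip}K_p)_{kl}=0.
\end{equation}
The $\Gamma_{ip}(x)$ are linear maps built from $B_1$ and the Taylor coefficients of $B_2$ and $\tau_l$.

By Lemma~\ref{span}, the map $(K_{kl})_{k\ne l}\mapsto\sum_{k\ne l}K_{kl}\,\e(\tau_k)\otimes\e(\tau_l)$ is onto. Let $\mathcal R(x)$ be its right inverse of minimal norm, which depends smoothly on the roots. We leave the diagonal entries $h_k=(K_0)_{kk}$ free and define the others by
$$
((K_0)_{kl})_{k\ne l}=\mathcal R\Big(\varphi-\sum_kh_k\,\e(\tau_k)\otimes\e(\tau_k)\Big).
$$
Then \eqref{prescribed} holds whatever $h$ is. The equations \eqref{recursion} with $i=0$ and $k=l$ do not contain $K_1$. They form a system of type \eqref{aux} for $h$, and we solve it. The equations with $i=0$ and $k\ne l$ then determine the off-diagonal entries of $K_1$.

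We continue in the same way. At step $i$, the off-diagonal entries of $K_i$ are known. The equations with $k=l$ form a system of type \eqref{aux} for its diagonal entries, and those with $k\ne l$ give the off-diagonal entries of $K_{i+1}$. We set the diagonal entries of $K_n$ equal to zero.

Next we extend $K$ to a polynomial $K^\sharp$ of degree $n$ in $(t_1,t_2)$ by requiring $L_2'K^\sharp=O(|t|^n)$. The coefficient of $\p_{t_2}$ in $L_2'$ is the identity, so this determines the coefficients recursively. The function $Y=L_1K^\sharp$ satisfies
$$
Y|_{t_2=0}=O(|t_1|^n),\qquad L_2'Y=L_1L_2'K^\sharp=O(|t|^{n-1}).
$$
The same recursion shows that $Y=O(|t|^n)$. Each of the finitely many steps loses a fixed number of derivatives. So the stated bounds hold for some $s$ depending only on $n$.
\end{proof}

\begin{Proposition}\label{special}
Let $n$ and $s$ be as in Lemma~\ref{formal}. There is $r_0>0$ such that, whenever $0<r\le r_0$ and $\delta\le r$, for every $\varphi$ there is a bisolution $K$ on $\R^4$ with
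\begin{gather}
\|\mathcal EK-\varphi\|_{L^\infty(\Omega)}\le Cr^{-2}(r^n+\delta)\|\varphi\|_{H^s},\label{approx}\\
\|K\|_{L^2(D_2\times D_2)}\le Ce^{C/r^2}\|\varphi\|_{H^s}.\label{cost}
\end{gather}
\end{Proposition}

\begin{proof}
We may assume $\|\varphi\|_{H^s}=1$. Let $K^0=\chi(\Theta)K^\sharp$, with $\chi$ as in the proof of Lemma~\ref{weight}. The coefficients of $L_2-L_2'$ are $O(\delta)$. Hence \eqref{flat} gives
\begin{equation}\label{residual}
|TK^0|\le C(|x-y|^n+\delta)\quad\text{on }\{\Theta\le4\}.
\end{equation}
On the rest of its support, $TK^0$ is bounded and $\Phi\ge c/r^2$. By \eqref{size},
$$
\|TK^0\|_\Phi\le C(r^n+\delta).
$$
Let $K$ be given by Proposition~\ref{solvability}, and put $R=K^0-K$. Then $\|R\|_\Phi\le C(r^n+\delta)$ and $TR=TK^0$. Since $\Phi\le C/r^2$ on $D_2\times D_2$, we obtain \eqref{cost}.

Let $x\in\overline\Omega$, and let $\mathcal B$ be the ball of radius $r$ about $(x,x)$ in $\R^4$. For small $r_0$ we have $\Theta\le3$ on $\mathcal B$, so $\Phi\le C$ there by \eqref{size}. Rescale $\mathcal B$ to the unit ball. The interior $W^{1,p}$ estimate for the elliptic system $T$, with $p>4$, together with \eqref{residual}, gives
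$$
|R(x,x)|\le C\big(r^{-2}\|R\|_{L^2(\mathcal B)}+r\|TK^0\|_{L^\infty(\mathcal B)}\big)\le Cr^{-2}(r^n+\delta).
$$
Finally, $\mathcal EK^0=\varphi+O(\delta)$ on $\Omega$ by \eqref{prescribed}. This proves \eqref{approx}.
\end{proof}

\section{Proof of Theorem~\ref{main th}}\label{sec proof}
Fix an integer $n\ge\max(4,2\sigma)$, and let $s$ be given by Lemma~\ref{formal}. Put $q=\|Q\|_{C^1(\overline\Omega)}$, and suppose that $q>0$.

We insert the bisolutions of Proposition~\ref{special} into Proposition~\ref{identity} and take the supremum over $\varphi$. For $\delta\le r\le r_0$, $r>0$, this gives
\begin{equation}\label{key}
\|Q\|_{H^{-s}(\Omega)}\le Cq\,r^{-2}(r^n+\delta)+Ce^{C/r^2}\eta.
\end{equation}
By Sobolev embedding and interpolation,
$$
q\le C\|Q\|_{H^3(\Omega)}\le C\|Q\|_{H^{-s}(\Omega)}^\theta\|Q\|_{H^N(\Omega)}^{1-\theta},\qquad\theta=\frac{N-3}{N+s}.
$$
We take $N\ge4s+15$, so that $\theta\ge4/5$. The a priori bound then gives
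$$
q^{5/4}\le C\|Q\|_{H^{-s}(\Omega)}.
$$

Let $t=\min(q,\delta_0^{1/2})$ and $r=t^{1/n}$. By \eqref{delta} we have $\delta\le Ct$, so $\delta\le r\le r_0$ when $\delta_0$ is small. Since $n\ge4$,
$$
r^{-2}(r^n+\delta)\le Ct^{1/2}\le Cq^{1/4}\delta_0^{1/8}.
$$
Thus \eqref{key} yields
$$
q^{5/4}\le C\delta_0^{1/8}q^{5/4}+C\exp(Ct^{-2/n})\,\eta.
$$
We now fix $\delta_0$ so small that the first term on the right can be absorbed. Since $q\le C$, we then have $t\ge cq$, and hence
$$
\eta\ge cq^{5/4}\exp(-Cq^{-2/n})\ge\exp(-C'q^{-2/n}).
$$
In particular $\eta>0$. This proves that $\Lambda_{a_1}=\Lambda_{a_2}$ implies $a_1=a_2$. If $\eta\le1/e$, the same inequality gives $q\le C|\log\eta|^{-n/2}\le C|\log\eta|^{-\sigma}$. \qed

\section{Proofs of Theorems~\ref{main th2} and~\ref{main th3}}\label{sec other}

\begin{proof}[Proof of Theorem~\ref{main th2}]
Take $N$ from Theorem~\ref{main th} with $\sigma=1$, and assume $\varepsilon\le1$. The a priori bounds of that theorem then hold with some $M$ depending only on $\mathcal K$ and $\Omega$.

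Fix $x_0\in\Omega$. Since $\Omega$ is connected,
$$
(1-C\varepsilon)a_j(x_0)\le a_j(x)\le(1+C\varepsilon)a_j(x_0),\qquad x\in\overline\Omega.
$$
For $e\in\R^{m+1}$, let $p$ be a polynomial with $\nabla^mp=e$. The number $\langle\Lambda_{a_j}\gamma p,\gamma p\rangle$ is the minimum of the energy on $p+H_0^m(\Omega)$. For a constant tensor the minimizer is $p$ itself. Comparing energies, we get
$$
\big|\langle\Lambda_{a_j}\gamma p,\gamma p\rangle-|\Omega|\,a_j(x_0)e\cdot e\big|\le C\varepsilon|e|^2.
$$
Hence $\Lambda_{a_1}=\Lambda_{a_2}$ implies that both tensors are uniformly within $C\varepsilon$ of $a_1(x_0)\in\mathcal K$.

For each $a^0\in\mathcal K$, the constant polynomial $\pi_{a^0}$ is admissible. Theorem~\ref{main th} gives a neighborhood of $a^0$ such that uniqueness holds for tensors with values in it that satisfy the a priori bounds. These neighborhoods cover $\mathcal K$. It remains to take $C\varepsilon$ smaller than a Lebesgue number of the cover.
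\end{proof}

\begin{proof}[Proof of Theorem~\ref{main th3}]
In the proof of Theorem~\ref{main th}, the boundary data were used only in \eqref{products}. We check this inequality with $\eta=\|\Lambda_{\mathbf C_1}-\Lambda_{\mathbf C_2}\|$.

Let $L_jg^j=0$ in $D_1$, and let $u_j$ and $V^j$ be as in the proof of Lemma~\ref{stroh}. The stress $\mathbf s_j=\mathbf s(\nabla^2u_j)$ is divergence free. By \eqref{airy}, the strain $\epsilon_j=\mathbf C_j^{-1}\mathbf s_j$ satisfies
$$
a_j\nabla^2u_j=\big((\epsilon_j)_{22},\,-2(\epsilon_j)_{12},\,(\epsilon_j)_{11}\big)\quad\text{in }\Omega.
$$
So \eqref{potential} says that $\epsilon_j=\epsilon(\mathbf u_j)$, where $\mathbf u_j=(V_1^j,-V_0^j)$. Thus $\mathbf u_j$ solves the elasticity system in $\Omega$. After subtracting a constant, $\|\mathbf u_j\|_{H^1(\Omega)}\le C\|g^j\|_{L^2(D_1)}$. Moreover,
\begin{align*}
\langle(\Lambda_{\mathbf C_1}-\Lambda_{\mathbf C_2})\mathbf u_1,\mathbf u_2\rangle&=\int_\Omega(\mathbf s_1:\epsilon_2-\epsilon_1:\mathbf s_2)\,dx\\
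&=-\int_\Omega Q\nabla^2u_1\cdot\nabla^2u_2\,dx.
\end{align*}
This replaces \eqref{aless} and gives \eqref{products}. The analogue of Theorem~\ref{main th} follows.

For the analogue of Theorem~\ref{main th2}, use linear displacements in place of the polynomials $p$. They give $|\mathbf C_1(x_0)-\mathbf C_2(x_0)|\le C\varepsilon$, and the rest of the argument is unchanged.
\end{proof}

\section{Failure of boundary determination}\label{sec bdry}
Let $a=a(x_2)$ be a tensor on the half-plane $\{x_2\ge0\}$ that is constant for large $x_2$. Then $\Lambda_a$ is a Fourier multiplier. Its value at the frequency $\xi\ne0$ is the Hermitian form
$$
\min\int_0^\infty a\nabla^mu\cdot\overline{\nabla^mu}\,dx_2,\qquad u=e^{i\xi x_1}f(x_2),
$$
where $f\in H^m(0,\infty)$ has prescribed $f(0),\dots,f^{(m-1)}(0)$. The following family is in the spirit of the exact relations in the theory of composites \cite{GMS}.

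\begin{Proposition}\label{half plane}
Let $a^0$ be any constant positive definite matrix. There is a smooth embedded curve $t\mapsto a^t$ through $a^0$ with the following property. For every real $h\in C_0^\infty(\R)$ with small supremum, the tensor $a(x)=a^{h(x_2)}$ has the same Dirichlet-to-Neumann map on the half-plane as $a^0$.
\end{Proposition}

\begin{proof}
For real $\tau$ we can write $a^0\e(\tau)\cdot\e(\tau)=|\ell\cdot\e(\tau)|^2$, where the polynomial $\ell\cdot\e(\tau)$ has degree $m$ and all its roots lie in the upper half-plane. The vectors $\ell'=\Re\ell$ and $\ell''=\Im\ell$ are linearly independent, since the set of roots is not invariant under conjugation. Put
$$
a^t=a^0+(e^t-1)\ell'\otimes\ell'+(e^{-t}-1)\ell''\otimes\ell'',\qquad\ell^t=e^{t/2}\ell'+ie^{-t/2}\ell''.
$$
For small $t$ the matrix $a^t$ is positive definite. The Hermitian form
$$
\mathcal N(\zeta)=a^t\zeta\cdot\overline\zeta-|\ell^t\cdot\zeta|^2,\qquad\zeta\in\C^{m+1},
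$$
does not depend on $t$, and it vanishes at $\e(\tau)$ for real $\tau$. Its Euler--Lagrange operator is therefore zero. So $\int_0^\infty\mathcal N(\nabla^mu)\,dx_2$ depends only on $\xi$ and the Dirichlet data of $f$.

It remains to minimize $\int_0^\infty|\ell^{h(x_2)}\cdot\nabla^mu|^2\,dx_2$. Let $\xi>0$. The equation $\ell^{h(x_2)}\cdot\nabla^mu=0$ is an ordinary differential equation of order $m$ for $f$, so it has a solution with any Dirichlet data. For large $x_2$ that solution is a combination of the functions $x_2^je^{i\xi\tau x_2}$ with $\Im\tau>0$, and it decays. The minimum is thus zero for every $h$. The case $\xi<0$ follows by complex conjugation.
\end{proof}

We may take $h(0)\ne0$. Then the two tensors differ on the boundary, although their Dirichlet-to-Neumann maps have the same full symbol. This happens arbitrarily close to every non-degenerate $a^0$. In Theorem~\ref{main th}, even the boundary values of $a$ are therefore recovered from the global structure of the data on a bounded domain.

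\begin{thebibliography}{99}

\bibitem{AY} Y. M. Assylbekov, Y. Yang, \emph{Determining the first order perturbation of a polyharmonic operator on admissible manifolds}, J. Differential Equations {\bf 262} (2017), 590--614.

\bibitem{ALP} K. Astala, M. Lassas, L. P\"aiv\"arinta, \emph{Calder\'on's inverse problem for anisotropic conductivity in the plane}, Comm. PDE {\bf 30} (2005), 207--224.

\bibitem{Ber} B. Berndtsson, \emph{A remark on approximation on totally real sets}, in Complex Analysis and Digital Geometry, Uppsala University, 2009.

\bibitem{BKS} S. Bhattacharyya, V. P. Krishnan, S. K. Sahoo, \emph{Momentum ray transforms and a partial data inverse problem for a polyharmonic operator}, SIAM J. Math. Anal. {\bf 55} (2023), 4000--4038.

\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Comput. Appl. Math. {\bf 25} (2006), 133--138.

\bibitem{CHN} C. I. C\^arstea, N. Honda, G. Nakamura, \emph{Uniqueness in the inverse boundary value problem for piecewise homogeneous anisotropic elasticity}, SIAM J. Math. Anal. {\bf 50} (2018), 3291--3302.

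\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. {\bf 178} (2009), 119--171.

\bibitem{GMS} Y. Grabovsky, G. W. Milton, D. S. Sage, \emph{Exact relations for effective tensors of composites: necessary conditions and sufficient conditions}, Comm. Pure Appl. Math. {\bf 53} (2000), 300--353.

\bibitem{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third edition, North-Holland, Amsterdam, 1990.

\bibitem{HW} L. H\"ormander, J. Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. {\bf 23} (1968), 5--21.

\bibitem{I1} M. Ikehata, \emph{An inverse problem for the plate in the Love--Kirchhoff theory}, SIAM J. Appl. Math. {\bf 53} (1993), 942--970.

\bibitem{I2} M. Ikehata, \emph{The linearization of the Dirichlet to Neumann map in anisotropic plate theory}, Inverse Problems {\bf 11} (1995), 165--181.

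\bibitem{I3} M. Ikehata, \emph{The linearization of the Dirichlet-to-Neumann map in the anisotropic Kirchhoff--Love plate theory}, SIAM J. Appl. Math. {\bf 56} (1996), 1329--1352.

\bibitem{I4} M. Ikehata, \emph{A relationship between two Dirichlet to Neumann maps in anisotropic elastic plate theory}, J. Inverse Ill-Posed Probl. {\bf 4} (1996), 233--243.

\bibitem{ISSW} J. Ilmavirta, M. Salo, H. Schl\"uter, D. Windisch, \emph{Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map}, arXiv:2611.04856.

\bibitem{IY} O. Imanuvilov, M. Yamamoto, \emph{Global uniqueness in inverse boundary value problems for the Navier--Stokes equations and Lam\'e system in two dimensions}, Inverse Problems {\bf 31} (2015), 035004.

\bibitem{Isa} V. Isakov, \emph{Completeness of products of solutions and some inverse problems for PDE}, J. Differential Equations {\bf 92} (1991), 305--316.

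\bibitem{KLU} K. Krupchyk, M. Lassas, G. Uhlmann, \emph{Inverse boundary value problems for the perturbed polyharmonic operator}, Trans. Amer. Math. Soc. {\bf 366} (2014), 95--112.

\bibitem{Lin} Y.-H. Lin, \emph{The anisotropic Calder\'on problem: rigidity near the Euclidean metric}, arXiv:2609.17261.

\bibitem{N} A. Nachman, \emph{Global uniqueness for a two-dimensional inverse boundary value problem}, Ann. of Math. (2) {\bf 143} (1996), 71--96.

\bibitem{NU} G. Nakamura, G. Uhlmann, \emph{Identification of Lam\'e parameters by boundary measurements}, Amer. J. Math. {\bf 115} (1993), 1161--1187.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem{SS} S. K. Sahoo, M. Salo, \emph{The linearized Calder\'on problem for polyharmonic operators}, J. Differential Equations {\bf 360} (2023), 407--451.

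\bibitem{SU} P. Stefanov, G. Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. {\bf 256} (2009), 2842--2866.

\bibitem{Syl} J. Sylvester, \emph{An anisotropic inverse boundary value problem}, Comm. Pure Appl. Math. {\bf 43} (1990), 201--232.

\bibitem{Ting} T. C. T. Ting, \emph{Anisotropic elasticity: theory and applications}, Oxford University Press, New York, 1996.

\bibitem{UW} G. Uhlmann, Y. Wang, \emph{The Calder\'on problem for near-Euclidean metrics}, arXiv:2606.26540.

\bibitem{Yan} L. Yan, \emph{Inverse boundary problems for biharmonic operators in transversally anisotropic geometries}, SIAM J. Math. Anal. {\bf 53} (2021), 6617--6653.

\end{thebibliography}
\end{document}
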